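# Scale-free unique continuation from the Pohozaev identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the scale-free unique continuation principle of Rojas-Molina and Veselić, including the dependence of the constant on the radius of the balls and on the size of the potential. We apply the Pohozaev identity with one smooth weight on all of $\mathbb R^d$ and add up translates of the resulting inequality. No Carleman estimate is quoted, and no cutoff function, Caccioppoli inequality or local unique continuation theorem is used. The constant is explicit in all parameters, including the dimension.

## 1. The theorem and earlier proofs

Let $d,L\ge1$ be integers. Put $\Lambda=[0,L]^d$, $I=\{0,\dots,L-1\}^d$ and $Q_k=k+[0,1]^d$ for $k\in\mathbb Z^d$. Let $\delta>0$, and for each $k\in I$ choose an open ball
$$B(z_k,\delta)\subset Q_k .$$
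Necessarily $\delta\le\frac12$. Let $S$ be the union of these balls.

**Theorem.** *Let $K\ge0$. Let $\psi$ be a real or complex function in the domain of the Dirichlet, Neumann or periodic Laplacian on $\Lambda$, with $|\Delta\psi|\le K|\psi|$ almost everywhere. Then*
$$\int_S|\psi|^2\ \ge\ \Big(\frac{\delta}{2\sqrt d}\Big)^{96\,(d+(dK)^{2/3})}\int_\Lambda|\psi|^2. \tag{1}$$

Rojas-Molina and Veselić [RV, Theorem 2.1] proved this inequality with the constant
$$(\delta/C)^{C+CK^{2/3}},\qquad C=C(d).$$
They assume that $L$ is odd, that the boundary conditions are Dirichlet or periodic, and that $\psi$ is real with $|\Delta\psi|\le|V\psi|$ and $|V|\le K$. After a translation of the cube, (1) gives their theorem and their bound on the constant, with $C=96d$.

### Earlier proofs

The proof in [RV] quotes a Carleman estimate with a singular weight [EV, BK]. A cutoff at two radii and Caccioppoli's inequality turn it into a local unique continuation theorem whose constant depends on the solution. That dependence is removed by restricting to "dominating" boxes and pairing each of them with a ball in a nearby box.

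There are three main later treatments.

- Klein [K] allows an inhomogeneous term. He uses dominating boxes and the local theorem of Bourgain and Klein [BKl].
- Nakić, Täufer, Tautenhahn and Veselić [NTTV] prove a stronger estimate, for spectral subspaces, using two Carleman estimates in dimension $d+1$.
- Tautenhahn and Veselić [TV] treat elliptic operators with Lipschitz coefficients. Their Section 5 gives a short argument for the Laplacian, starting from a three-annuli inequality. That inequality rests on a Carleman estimate of the kind proved in [NRT].

The arguments in [K] and [TV, Section 5] are the shortest that I know. Both begin with a local quantitative unique continuation theorem already in hand.

### What is new

The contribution is the proof. It needs no such local theorem, and it rests on two observations.

1. A smooth weight with polynomial decay satisfies a Carleman-type inequality on all of $\mathbb R^d$ whose only error term is the mass in one small ball (Lemma 1). Since no cutoff is made, there are no gradient terms to estimate.
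2. The weights on the two sides of this inequality differ by an unbounded factor, so the potential cannot yet be absorbed. After summation over all the centres they become comparable, uniformly in the large parameter (Lemma 2).

The tools are integration by parts, the arithmetic–geometric mean inequality and Fourier series. The explicit dependence on $d$ in (1) is a by-product. I do not reprove the results of [NTTV] on spectral subspaces or those of [TV] on variable coefficients.

Several ingredients are borrowed. The multiplier $x\cdot\nabla+\frac{d-2}2$ is that of Rellich and Pohozaev. Versions of it, together with convexified power weights, underlie [EV, BK, NRT]. Pairing a conjugated equation with a radial derivative is familiar from resolvent estimates [CV, D]. Smooth weights that lose their good sign only in the observation set go back to Fursikov and Imanuvilov [FI]; see [LM] for the whole space. Local estimates are summed over the centres in [RV, K, TV], and reflections are used for the boundary condition in [GK, RV].

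### Notation

Throughout, put
$$\tau=6\big(d+(dK)^{2/3}\big),\qquad r=\frac{\delta}{\sqrt d},\qquad \varepsilon=\Big(\frac r2\Big)^4,\qquad w(s)=\frac{1+s}{(\varepsilon+s)^2}\quad(s\ge0).$$
Thus $\tau\ge 6d$, $\varepsilon\le2^{-8}$, and the constant in (1) equals $\varepsilon^{4\tau}$. We have $\varepsilon(1+s)\le\varepsilon+s\le1+s$, and $(1+s)^2\le2s^2$ for $s\ge3$. Hence
$$\frac1{1+s}\le w(s)\le\frac{\varepsilon^{-2}}{1+s}\quad(s\ge0),\qquad\qquad w(s)\le\frac2{1+s}\quad(s\ge3). \tag{2}$$

## 2. One ball

In this section functions of $s$ are evaluated at $s=|x|^2$, and a prime means $d/ds$. Integrals are over $\mathbb R^d$ unless marked otherwise.

**Lemma 1.** *Let $u\in C^\infty(\mathbb R^d)$ be bounded, with bounded derivatives of each order. Then*
$$\int\frac{w^\tau}{(1+s)^2}|u|^2\ \le\ \frac1{4\tau^3}\int(1+s)\,w^\tau|\Delta u|^2+\varepsilon^{-3\tau}\int_{B(0,r)}|u|^2 .$$

*Proof.* Treating real and imaginary parts separately, we may assume that $u$ is real. Put
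$$v=w^{\tau/2}u,\qquad Dv=x\cdot\nabla v+\tfrac{d-2}2\,v,$$
$$a=-\tau\frac{w'}{w}=\tau\Big(\frac2{\varepsilon+s}-\frac1{1+s}\Big)\ge\frac{\tau}{1+s},\qquad p=sa .$$
The function $v$ and its derivatives are $O(|x|^{-\tau})$, and $2\tau>d+2$. So all integrals below converge, and integration by parts produces no boundary terms.

*Step 1: the identity.* Since $\nabla w^{-\tau/2}=a\,x\,w^{-\tau/2}$, the product rule gives
$$w^{\tau/2}\Delta u=\Delta v+2a\,x\cdot\nabla v+(sa^2+da+2sa')\,v=\Delta v+2a\,Dv+qv, \tag{3}$$
where $q=sa^2+2p'$. Integration by parts gives
$$\int\Delta v\,(x\cdot\nabla v)=-\int|\nabla v|^2-\frac12\int x\cdot\nabla|\nabla v|^2=\frac{d-2}2\int|\nabla v|^2=-\frac{d-2}2\int v\,\Delta v .$$
This is the Pohozaev identity $\int\Delta v\,Dv=0$. Similarly,
$$\int qv\,Dv=\int\Big(-\frac{dq+2sq'}2+\frac{d-2}2\,q\Big)v^2=\int Gv^2,$$
where
$$G=-(sq)'=-2pp'-2(sp')'.$$
Multiply (3) by $Dv$ and integrate. Using $XY-2aY^2\le X^2/(8a)$ and $a\ge\tau/(1+s)$, we obtain
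$$\int Gv^2=\int\Big(w^{\tau/2}\Delta u\;Dv-2a\,(Dv)^2\Big)\le\frac1{8\tau}\int(1+s)\,w^\tau(\Delta u)^2. \tag{4}$$

*Step 2: the sign of $G$.* Put $g=(1+s)^{-2}$ and $h=2\varepsilon(\varepsilon+s)^{-2}$. Then
$$p=\tau\Big(\frac{2s}{\varepsilon+s}-\frac s{1+s}\Big),\qquad p'=\tau(h-g),$$
$$(sp')'=\tau\Big(h\,\frac{\varepsilon-s}{\varepsilon+s}-g\,\frac{1-s}{1+s}\Big)\le\tau(g+h).$$

For $s\ge r^2$ we have $h/g\le2\varepsilon(1+1/s)^2\le8\varepsilon/r^4=\frac12$, so $p'\le-\tau g/2$. Thus $p$ decreases on $[r^2,\infty)$ to its limit $\tau$, and so $p\ge\tau$ there. Since $\tau\ge6$,
$$G\ge\tau^2g-3\tau g\ge\tfrac12\tau^2g\qquad(s\ge r^2).$$

For $s<r^2$ we use only $0\le p\le2\tau$, $g\le1$ and $h\le2/\varepsilon$. These give
$$G\ge-\frac{8\tau^2}\varepsilon-\frac{6\tau}\varepsilon\ge\tfrac12\tau^2g-\frac{10\tau^2}\varepsilon\qquad(s<r^2).$$

Insert both bounds into (4) and divide by $\tau^2/2$:
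$$\int gv^2\le\frac1{4\tau^3}\int(1+s)\,w^\tau(\Delta u)^2+\frac{20}{\varepsilon}\int_{B(0,r)}v^2 .$$
Finally, $v^2\le\varepsilon^{-2\tau}u^2$ by (2), and $20/\varepsilon\le\varepsilon^{-\tau}$. ∎

## 3. Adding the weights

**Lemma 2.** *Let a point $z_k\in Q_k$ be given for every $k\in\mathbb Z^d$. For $x\in\mathbb R^d$ put $s_k=|x-z_k|^2/d$ and*
$$W(x)=\sum_{k\in\mathbb Z^d}\frac{w(s_k)^\tau}{(1+s_k)^2},\qquad W^*(x)=\sum_{k\in\mathbb Z^d}(1+s_k)\,w(s_k)^\tau .$$
*Then $2^{-\tau-2}\le W\le8^d\varepsilon^{-2\tau}$ and $W^*\le544\,W$.*

*Proof.* By the arithmetic–geometric mean inequality,
$$(1+s_k)^d\ge\prod_{i=1}^d\big(1+(x_i-z_{k,i})^2\big)\ge\prod_{i=1}^d\big(1+\operatorname{dist}(x_i,[k_i,k_i+1])^2\big).$$
Therefore
$$\sum_k(1+s_k)^{-d}\le\Big(1+2\sum_{n\ge0}\frac1{1+n^2}\Big)^d\le8^d. \tag{5}$$
Together with (2), this gives the upper bound on $W$. If $Q_k$ contains $x$, then $s_k\le1$, and by (2) this single term gives $W\ge2^{-\tau-2}$.

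The terms of $W^*$ with $1+s_k\le8$ add up to at most $8^3W=512\,W$. By (2), each remaining term is at most
$$2^\tau(1+s_k)^{1-\tau}\le2^\tau\,8^{1+d-\tau}(1+s_k)^{-d}.$$
By (5) and $\tau\ge6d$, these terms add up to at most $2^{3+6d-2\tau}\le2^{3-\tau}\le32\,W$. ∎

## 4. Proof of the theorem

The Dirichlet, Neumann and periodic Laplacians on $\Lambda$ have the orthogonal eigenbases
$$\prod_i\sin(\pi n_ix_i/L),\qquad\prod_i\cos(\pi n_ix_i/L),\qquad e^{2\pi i\,n\cdot x/L},$$
respectively. Let $\phi$ be a finite linear combination of the relevant eigenfunctions, regarded as a function on $\mathbb R^d$.

In the first two cases let $\Gamma$ be the group generated by the reflections in the faces of $\Lambda$. In the periodic case let $\Gamma$ be the group of translations by $L\mathbb Z^d$. The functions $|\phi|$ and $|\Delta\phi|$ are $\Gamma$-invariant, and the cubes $\gamma\Lambda$, $\gamma\in\Gamma$, tile $\mathbb R^d$. Each unit cube contains exactly one of the points $\gamma z_k$ with $\gamma\in\Gamma$ and $k\in I$. Label these points $(z_k)_{k\in\mathbb Z^d}$, and define $W$ and $W^*$ as in Lemma 2.

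For $F\ge0$ and $\Gamma$-invariant $f\ge0$, splitting $\mathbb R^d$ into the tiles gives
$$\sum_{k\in I}\int_{\mathbb R^d}F(|x-z_k|)\,f(x)\,dx=\int_\Lambda\ \sum_{k\in\mathbb Z^d}F(|x-z_k|)\,f(x)\,dx. \tag{6}$$

Apply Lemma 1 to $u(y)=\phi(z_k+\sqrt d\,y)$, change variables back, and sum over $k\in I$. By (6),
$$\int_\Lambda W|\phi|^2\le\frac{d^2}{4\tau^3}\int_\Lambda W^*|\Delta\phi|^2+\varepsilon^{-3\tau}\int_S|\phi|^2 .$$
Since $W^*\le544\,W$, this gives
$$\int_\Lambda W|\phi|^2\le\frac{136\,d^2}{\tau^3}\int_\Lambda W|\Delta\phi|^2+\varepsilon^{-3\tau}\int_S|\phi|^2. \tag{7}$$

Now let $\psi$ be as in the theorem. The partial sums $\phi_N$ of its eigenfunction expansion satisfy $\phi_N\to\psi$ and $\Delta\phi_N\to\Delta\psi$ in $L^2(\Lambda)$. As $W$ is bounded, (7) holds for $\psi$.

We have $|\Delta\psi|\le K|\psi|$ and $\tau^3\ge216\,d^2K^2$. So the first term on the right of (7) is at most $\frac23\int_\Lambda W|\psi|^2$. Hence
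$$\varepsilon^{-3\tau}\int_S|\psi|^2\ \ge\ \frac13\int_\Lambda W|\psi|^2\ \ge\ \frac{2^{-\tau-2}}3\int_\Lambda|\psi|^2\ \ge\ \varepsilon^\tau\int_\Lambda|\psi|^2 .$$
This is (1). ∎

## 5. Two extensions

Inequality (7) holds for every function in the domain of the Laplacian. As a result, two known extensions of the theorem follow with the same constant.

**Approximate solutions** (compare [K, Theorem 2.2]). Suppose that $|\Delta\psi|\le K|\psi|+|\zeta|$ with $\zeta\in L^2(\Lambda)$. Then
$$\varepsilon^{4\tau}\int_\Lambda|\psi|^2\le\int_S|\psi|^2+\delta^2\int_\Lambda|\zeta|^2. \tag{8}$$
Indeed, $|\Delta\psi|^2\le\frac54K^2|\psi|^2+5|\zeta|^2$ and $136\,d^2/\tau^3\le1$. So (7) and Lemma 2 give
$$\frac{2^{-\tau-2}}6\int_\Lambda|\psi|^2\le5\cdot8^d\varepsilon^{-2\tau}\int_\Lambda|\zeta|^2+\varepsilon^{-3\tau}\int_S|\psi|^2 .$$
Multiply by $\varepsilon^{3\tau}$, and use $2^{-\tau-2}/6\ge\varepsilon^\tau$ and $5\cdot8^d\varepsilon^\tau\le\delta^2$. The last inequality holds because $\varepsilon\le\delta^2/16$ and $\tau\ge6d$.

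**The whole space** (compare [TV, Theorem 2.3]). Inequalities (1) and (8) also hold for $\Lambda=\mathbb R^d$, $I=\mathbb Z^d$ and $\psi\in H^2(\mathbb R^d)$. In Section 4, take $\Gamma$ trivial and $\phi\in C_c^\infty(\mathbb R^d)$, and use the density of $C_c^\infty(\mathbb R^d)$ in $H^2(\mathbb R^d)$.

## References

These are cited for credit and comparison. None of their results is used in the proofs.

[BK] J. Bourgain, C. E. Kenig, *On localization in the continuous Anderson–Bernoulli model in higher dimension*, Invent. Math. 161 (2005).

[BKl] J. Bourgain, A. Klein, *Bounds on the density of states for Schrödinger operators*, Invent. Math. 194 (2013).

[CV] F. Cardoso, G. Vodev, *Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds. II*, Ann. Henri Poincaré 3 (2002).

[D] K. Datchev, *Quantitative limiting absorption principle in the semiclassical limit*, Geom. Funct. Anal. 24 (2014).

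[EV] L. Escauriaza, S. Vessella, *Optimal three cylinder inequalities for solutions to parabolic equations with Lipschitz leading coefficients*, Contemp. Math. 333 (2003).

[FI] A. V. Fursikov, O. Yu. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[GK] F. Germinet, A. Klein, *A comprehensive proof of localization for continuous Anderson models with singular random potentials*, J. Eur. Math. Soc. 15 (2013).

[K] A. Klein, *Unique continuation principle for spectral projections of Schrödinger operators and optimal Wegner estimates for non-ergodic random Schrödinger operators*, Comm. Math. Phys. 323 (2013); arXiv:1209.4863.

[LM] J. Le Rousseau, I. Moyano, *Null-controllability of the Kolmogorov equation in the whole phase space*, J. Differential Equations 260 (2016).

[NRT] I. Nakić, C. Rose, M. Tautenhahn, *A quantitative Carleman estimate for second order elliptic operators*, arXiv:1502.07575.

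[NTTV] I. Nakić, M. Täufer, M. Tautenhahn, I. Veselić, *Scale-free unique continuation principle, eigenvalue lifting and Wegner estimates for random Schrödinger operators*, arXiv:1609.01953.

[RV] C. Rojas-Molina, I. Veselić, *Scale-free unique continuation estimates and applications to random Schrödinger operators*, Comm. Math. Phys. 320 (2013); arXiv:1210.5623.

[TV] M. Tautenhahn, I. Veselić, *Sampling and equidistribution theorems for elliptic second order operators, lifting of eigenvalues, and applications*, J. Differential Equations 268 (2020); corrected version arXiv:2505.16655.
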